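\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

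\title{Characterising L\'evy white noises by independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A white noise in the sense of Gel'fand is a random distribution which takes independent values on test functions with disjoint supports. We determine when this property forces the noise to be of L\'evy type. We prove that an atomless white noise is infinitely divisible as soon as its values on shrinking bump functions stay bounded in probability. Neither moments nor stationarity are assumed. The result is sharp in the Sobolev scale of integer order: all stationary white noises which are cylindrical random variables in $H^{-k}(\R^d)$ are infinitely divisible if and only if $k\le d/2$. For $k>d/2$ we give an explicit counterexample whose characteristic function has the local form considered by Gel'fand and Vilenkin. Finally, we construct in every dimension a stationary white noise whose characteristic function is not local at all.
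\end{abstract}

\section{Introduction}

Non-Gaussian white noises are modelled as independently scattered random measures \cite{RR}, as cylindrical L\'evy processes \cite{AR}, or as derivatives of L\'evy sheets \cite{DH}. Griffiths and Riedle \cite{GR} compare these models in space and time and embed them in the space of distributions; for the stationary case see also Fageot and Humeau \cite{FH}. Each of these models contains infinite divisibility in its definition. However, the property which makes a noise white is only its independence over disjoint regions. It is therefore natural to ask whether the L\'evy-type models, together with their derivatives, account for all white noises.

For a random measure without fixed atoms, it is classical that independence implies infinite divisibility, because a set can be cut into many small disjoint pieces; see Kingman \cite{Kingman} and, for related results, Shale and Stinespring \cite{SS}. This argument is not available for a random distribution, which in general cannot be multiplied by indicator functions. The pieces of a smooth partition of unity overlap, and the overlaps may carry most of the fluctuations.

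Random distributions with independent values at every point were introduced by Gel'fand \cite{Gelfand} and also studied by Urbanik \cite{Urbanik}. Gel'fand and Vilenkin \cite[Section~III.4]{GV} investigate those with a characteristic function of the form
\begin{align}\label{eq.GV}
\Phi(\phi)=\exp\Big(\int f\big(\phi(x),\nabla\phi(x),\dots,\nabla^k\phi(x)\big)\,{\rm d}x\Big).
\end{align}
For $k=0$ they show that $f$ must be a L\'evy symbol. For $k\ge1$ they give only a sufficient condition, which implies infinite divisibility, and they leave the general form open. Rao \cite{Rao} derives integral representations for functionals which are assumed to be local, and Fernique \cite{Fernique} and Fonseca-Mora \cite{FM} describe the laws on the space of distributions which are assumed to be infinitely divisible. The objective of this work is to decide whether these two assumptions follow from independence.

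We show that both of them follow under a boundedness condition. A white noise is called \emph{tame} if its values on bump functions of fixed height and shrinking support are bounded in probability. Our main result, Theorem \ref{th.main}, states that every tame and atomless white noise is infinitely divisible. Consequently, it consists of a drift, a Gaussian field with a local covariance, and Poisson jumps, each of which is a distribution supported in a single point. The result applies to every white noise which is continuous in the norm of $H^{d/2}(\R^d)$, and to every stationary white noise with paths in $H^{-d}_{\rm loc}(\R^d)$. It includes the critical case, in which the values on shrinking bumps do not tend to zero.

Beyond this threshold the conclusion fails. For each integer $k>d/2$ and large $A$, we prove in Theorem \ref{th.sharp} that
\begin{align}\label{eq.example}
\Phi(\phi)=\exp\int_{\R^d}\Big(-A\big(\phi^2+\abs{\nabla^k\phi}^2\big)+\big(1-\tfrac54\phi^2\big)e^{-3\phi^2/5}-1\Big)\,{\rm d}x
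\end{align}
is the characteristic function of a white noise which is not infinitely divisible. This noise is invariant under Euclidean motions and has all exponential moments. In particular, such noises of the form \eqref{eq.GV} exist on the real line with $k=1$. Locality can fail as well: in Theorem \ref{th.nonlocal} we construct a stationary white noise which is not of the form \eqref{eq.GV} for any $f$ and $k$.

The proof of the main result does not cut the noise into independent pieces. Instead, we change its law by positive densities built from small, overlapping boxes. In the limit, this multiplies the L\'evy measure, which is not yet known to exist, by a trigonometric polynomial close to one. Iterating this operation would amplify any negative part of the L\'evy measure until the bound $\abs{\Phi}\le1$ is violated.

In Section \ref{se.white} we introduce tame white noises and establish the locality of their characteristic functions. Section \ref{se.id} contains the proof of infinite divisibility and the resulting L\'evy-Khintchine formula. The noise \eqref{eq.example} is constructed in Section \ref{se.sharp}, and the non-local noise in the last section.\\

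{\bf Notation:} throughout, $\O\subseteq\R^d$ is open; for a space-time noise, time is one of the $d$ coordinates. The space of real test functions with support in $U$ is denoted by $\D(U)$, and the space of distributions by $\D^\ast(\O)$. A mapping on $\D(\O)$ is called continuous if it is continuous on $\D(K)$ for every compact $K\subseteq\O$. The space $L^0(\Omega,P)$ carries the topology of convergence in probability, and $\norm{\cdot}_2$ is the norm of the complex space $L^2(\Omega,P)$. Quadratic forms are real and non-negative. Unless specified otherwise, $c$ denotes a constant which may change from line to line.

\section{White noises in the space of distributions}\label{se.white}

A \emph{generalised random field} on $\O$ is a linear and continuous mapping $X\colon\D(\O)\to L^0(\Omega,P)$. Its characteristic function is $\Phi(\phi):=E[e^{iX(\phi)}]$. By the Bochner-Minlos theorem, every continuous, positive definite function $\Phi$ with $\Phi(0)=1$ arises in this way, and $X$ has a version with values in $\D^\ast(\O)$. A field on $\R^d$ is \emph{stationary} if $\Phi$ is invariant under translations.

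\begin{definition}
A generalised random field $X$ is called a \emph{white noise} if $X(\phi)$ and $X(\psi)$ are independent whenever $\phi$ and $\psi$ have disjoint supports.
\end{definition}

Equivalently, $\Phi(\phi+\psi)=\Phi(\phi)\Phi(\psi)$ for all such pairs. For an open set $U\subseteq\O$, let $\F(U)$ be the completed $\sigma$-algebra generated by $X(\phi)$, $\phi\in\D(U)$. The exponentials $e^{iX(\phi)}$, $\phi\in\D(U)$, span a dense subspace of $L^2(\F(U))$. For a white noise, the $\sigma$-algebras of disjoint open sets are independent.

Given $a=(a_1,\dots,a_d)\in[1,\infty)^d$ and $r\in(0,1]$, we write $r^ay:=(r^{a_1}y_1,\dots,r^{a_d}y_d)$ and $\theta_{r,x}(y):=\theta(r^{-a}(y-x))$.

\begin{definition}
A white noise $X$ on $\O$ is called
\begin{enumerate}
\item[{\rm (a)}] \emph{atomless} if, for every $x\in\O$, the intersection of the $\sigma$-algebras $\F(U)$ over all open neighbourhoods $U$ of $x$ is trivial;
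\item[{\rm (b)}] \emph{tame} if there exists $a\in[1,\infty)^d$ such that, for every $\theta\in\D(\R^d)$ and compact $K\subseteq\O$, the set $\{X(\theta_{r,x}):x\in K,\,r\le r_0\}$ is bounded in probability for some $r_0>0$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex.tame}
(a) Every stationary white noise is atomless. Otherwise each point would carry a non-trivial $\sigma$-algebra, and independence would yield an uncountable orthonormal family in the separable space $L^2(\F(\R^d))$.

(b) A white noise on $\R^d$ which is continuous in the norm of $H^{d/2}(\R^d)$ is tame, since for $a=(1,\dots,1)$ the functions $\theta_{r,x}$ are bounded in this norm. As $\D(\R^d\setminus\{x\})$ is dense in $H^{d/2}(\R^d)$, it is also atomless by Lemma \ref{le.atomless} below.

(c) A stationary white noise with paths in $H^{-d}_{\rm loc}(\R^d)$ is tame. Indeed, let $a=(1,\dots,1)$ and let $\eta\in\D(\R^d)$ equal one near $[0,1]^d$. Plancherel's theorem gives $\int_{[0,1]^d}X(\theta_{r,x})^2\,{\rm d}x\le c\norm{\eta X}^2_{H^{-d}}$ for small $r$. Thus stationarity implies $P(\abs{X(\theta_{r,x})}>R)\le E[1\wedge cR^{-2}\norm{\eta X}^2_{H^{-d}}]$.

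(d) The exponents $a_j$ allow different scalings of time and space. For instance, every spatial derivative of Gaussian space-time white noise is tame if the exponent of the time variable is chosen large.
\end{example}

Let $X$ be tame. By the Banach-Steinhaus theorem, the mappings $\theta\mapsto X(\theta_{r,x})$ are equicontinuous on $\D([-2,2]^d)$ for $x$ in a compact set and small $r$. Since $\psi\theta_{r,x}=(\psi(x+r^a\cdot)\theta)_{r,x}$, we obtain for all $\psi\in\D(\O)$ and $\theta\in\D([-2,2]^d)$ that
\begin{align}\label{eq.tame}
\lim_{t\to0}\,\limsup_{r\to0}\,\sup_{x\in\R^d}\norm{e^{itX(\psi\theta_{r,x})}-1}_2=0.
\end{align}
We fix $\vartheta\in\D((-1,1)^d)$ with $\sum_{j\in\Z^d}\vartheta(\cdot-j)=1$ and order $\Z^d$ lexicographically. For $\psi\in\D(\O)$ we define, suppressing the dependence on $r$,
\begin{align}\label{eq.pieces}
\psi_j:=\psi\,\vartheta_{r,r^aj},\qquad
\psi_j^-:=\sum_{l<j,\ \abs{l-j}_\infty=1}\psi_l,\qquad
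\psi_j^+:=\psi_j^-+\psi_j .
\end{align}
The size of $I_r:=\{j:\psi_j\ne0\}$ grows at most polynomially in $1/r$. The functions in \eqref{eq.pieces} are supported in $U_j:=r^a(j+(-2,2)^d)$, and \eqref{eq.tame} applies to each of the three families.

We call a characteristic function $\Phi$ \emph{local} if
\begin{align}\label{eq.local}
\Phi(\chi)\Phi(\chi+\phi+\psi)=\Phi(\chi+\phi)\Phi(\chi+\psi)
\end{align}
for all $\chi$ and all $\phi,\psi$ with disjoint supports. A function $F$ on $\D(\O)$ is called \emph{locally additive} if it satisfies the same identity with sums in place of products. This identity, also known as the Hammerstein property, is part of the definition of a local functional in \cite{Rao}; see also \cite{BDLR}. Every function of the form \eqref{eq.GV} is local, whereas the definition of a white noise gives \eqref{eq.local} only for $\chi=0$.

If $F$ is locally additive, then $F(\sum_{l\le j}\psi_l)-F(\sum_{l<j}\psi_l)$ does not change when we delete the terms with $\abs{l-j}_\infty>1$. It follows that
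\begin{align}\label{eq.telescope}
F(\psi)-F(0)=\sum_{j\in I_r}\big(F(\psi_j^+)-F(\psi_j^-)\big).
\end{align}

\begin{theorem}\label{th.local}
The characteristic function of a tame white noise is local. If the noise is also atomless, then its characteristic function has no zeros.
\end{theorem}

We prepare the proof with two lemmas. A test function is called \emph{$\delta$-sparse} if it is a finite sum of test functions, its \emph{pieces}, whose supports are disjoint and have diameters less than $\delta$.

\begin{lemma}\label{le.sparse}
Let $X$ be a tame white noise and $\delta>0$. Then the exponentials $e^{iX(\chi)}$ with $\delta$-sparse $\chi$ span a dense subspace of $L^2(\F(\O))$.
\end{lemma}

\begin{proof}
Denote the closed span by $\mathcal V_\delta$, and let $\mathcal G$ be the set of all $\psi$ such that $e^{iX(\psi)}\in\mathcal V_\delta$ for every $\delta>0$. We first show that $\mathcal G$ is closed under addition. Let $\chi$ be $\delta$-sparse. If $\delta'$ is small, depending on $\chi$, then $\chi+\chi'$ is $\delta$-sparse for every $\delta'$-sparse $\chi'$, since each piece of $\chi'$ meets at most one piece of $\chi$ and can be merged with it. Thus $e^{iX(\chi)}\mathcal V_{\delta'}\subseteq\mathcal V_\delta$. For $\psi\in\mathcal G$ this gives $e^{iX(\psi)}e^{iX(\chi)}\in\mathcal V_\delta$, and hence $e^{iX(\psi)}\mathcal V_\delta\subseteq\mathcal V_\delta$, as required.

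Choose $\epsilon>0$ with $9^d\epsilon^{2^{-d}}\le\frac14$. By \eqref{eq.tame} and the first step, it suffices to prove $\psi\in\mathcal G$ under the assumption that $G_j:=e^{iX(\psi_j)}-1$ satisfies $\norm{G_j}_2\le\epsilon$ for all $j$ and all small $r$. With $G_S:=\prod_{j\in S}G_j$ we have $e^{iX(\psi)}=\sum_{S\subseteq I_r}G_S$.

Call $j$ and $l$ adjacent if $\abs{j-l}_\infty\le1$, and call a connected subset of $I_r$ large if it has at least $r^{-1/2}$ elements. Let $T_r$ be the sum of $G_S$ over all sets $S$ without a large component. Then $T_r\in\mathcal V_\delta$ for small $r$. Inclusion-exclusion over the large components yields
\begin{align*}
T_r=\sum_{\mathcal C}(-1)^{\abs{\mathcal C}}\prod_{C\in\mathcal C}G_C\prod_{j\in I(\mathcal C)}(1+G_j).
\end{align*}
Here $\mathcal C$ runs over the collections of mutually non-adjacent large sets, and $I(\mathcal C)$ is the set of indices adjacent to none of them. The empty collection contributes $e^{iX(\psi)}$. Since $\abs{1+G_j}=1$ and the variables $G_C$, $C\in\mathcal C$, are independent, we obtain
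\begin{align*}
\norm{T_r-e^{iX(\psi)}}_2\le\exp\Big(\sum_{C\text{ large}}\norm{G_C}_2\Big)-1.
\end{align*}
A set $C$ with $n$ elements contains at least $2^{-d}n$ mutually non-adjacent ones, so that $\norm{G_C}_2\le(2\epsilon^{2^{-d}})^n$. There are at most $\abs{I_r}9^{dn}$ connected sets with $n$ elements. The sum in the exponent is therefore at most $\abs{I_r}\sum_{n\ge r^{-1/2}}2^{-n}$, which tends to zero.
\end{proof}

\begin{lemma}\label{le.atomless}
Let $X$ be a tame white noise.
\begin{enumerate}
\item[{\rm (a)}] $X$ is atomless if and only if $\F(\O\setminus\{x\})=\F(\O)$ for all $x\in\O$.
\item[{\rm (b)}] If $X$ is atomless and $X=X_1+X_2$ for a white noise $X_1$ and an independent, centred Gaussian field $X_2$, then $X_1$ is tame and atomless.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The intersection of $\F(U)$ over the neighbourhoods of $x$ is independent of $\F(\O\setminus\{x\})$, which shows sufficiency. Conversely, let $X$ be atomless, let $\theta\in\D([-2,2]^d)$ equal one near the origin, and let $\psi\in\D(\O)$. Every weak limit point of $e^{itX(\psi\theta_{r,x})}$ in $L^2$ as $r\to0$ is a constant $b$. By \eqref{eq.tame}, we have $b\ne0$ if $t$ is small. Then $\bar b\,e^{itX(\psi)}$ is a weak limit of the variables $e^{itX(\psi-\psi\theta_{r,x})}$, and thus it is measurable with respect to $\F(\O\setminus\{x\})$. As this holds for all small $t$, the same is true of $X(\psi)$.

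(b) The characteristic function of $X_1$ is that of $X$ divided by a function with values in $(0,1]$. Hence $X_1$ is tame. For small $t$, choose a sequence $r\to0$ along which $e^{itX_l(\psi\theta_{r,x})}$ converges weakly to some $B_l$ for $l=1,2$. By independence, the product converges weakly to $B_1B_2$, which is therefore a non-zero constant. Since $B_1$ and $B_2$ are independent, $B_1$ is a non-zero constant. The argument in (a) now applies to $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.local}]
Let $\phi,\psi$ have disjoint supports and let $X'$ be an independent copy of $X$. Then $Y:=X+X'$ is a tame white noise, and the difference of the two sides of \eqref{eq.local} equals
\begin{align}\label{eq.double}
E\Big[\big(e^{iX(\phi+\psi)}-e^{iX(\phi)+iX'(\psi)}\big)e^{iY(\chi)}\Big].
\end{align}
Let $\chi$ be $\delta$-sparse, where $\delta$ is less than the distance between the supports of $\phi$ and $\psi$. Write $\chi=\chi_1+\chi_2$, where $\chi_1$ collects the pieces which meet $\supp\phi$. Both sides of \eqref{eq.local} then equal $\Phi(\chi_1)\Phi(\chi_2)\Phi(\chi_1+\phi)\Phi(\chi_2+\psi)$. Lemma \ref{le.sparse}, applied to $Y$, shows that \eqref{eq.double} vanishes for every $\chi$.

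Now let $X$ be atomless and suppose that $\Phi(\chi)=0$. By Lemma \ref{le.atomless}(a), the variable $e^{-iX(\chi)}$ is not orthogonal to all exponentials of test functions in $\D(\O\setminus\{x\})$. Hence, for each $x\in\O$, there is a test function $\chi^x$ with $\Phi(\chi^x)\ne0$ which agrees with $\chi$ on an open neighbourhood $V_x$ of $x$. For $x\notin\supp\chi$ we take $\chi^x=0$ and $V_x=\O\setminus\supp\chi$. By compactness, there is $\delta>0$ such that every subset of $\O$ of diameter less than $\delta$ lies in some $V_x$.

If $\psi\in\D(V_x)$ and $\chi'$ agrees with $\chi$ near $\supp\psi$, then \eqref{eq.local} gives
\begin{align*}
\Phi(\chi^x)\Phi(\chi'+\psi)=\Phi(\chi')\Phi(\chi^x+\psi).
\end{align*}
Thus $\Phi(\chi')=0$ implies $\Phi(\chi'+\psi)=0$. Adding one piece at a time, we obtain $\Phi(\chi+\psi)=0$ for all $\delta$-sparse $\psi$. By Lemma \ref{le.sparse} this means $e^{iX(\chi)}=0$, which is absurd.
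\end{proof}

\section{Infinitely divisible white noises}\label{se.id}

If $\Phi$ has no zeros, then $\Phi=e^\Psi$ for a unique continuous function $\Psi$ with $\Psi(0)=0$, which we call the \emph{symbol}. By continuity, $\Psi(-\phi)=\overline{\Psi(\phi)}$, and $\Psi$ is locally additive if $\Phi$ is local. The field is \emph{infinitely divisible} if it has a symbol and $e^{t\Psi}$ is positive definite for all $t>0$. This is equivalent to infinite divisibility of all finite-dimensional distributions.

\begin{theorem}\label{th.main}
Every tame and atomless white noise is infinitely divisible. In particular, every tame and stationary white noise is infinitely divisible.
\end{theorem}

The proof is based on three lemmas. The first is a version of the well-known criterion of Shearer and Dobrushin for the hard-core lattice gas; see Scott and Sokal \cite{ScottSokal}. For a finite graph with vertex set $I$, let $N(j)$ consist of $j$ and its neighbours. For $z\in\mathbb C^I$ put $Z(z):=\sum_S\prod_{j\in S}z_j$, where $S$ runs over the subsets of $I$ which contain no edge.

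\begin{lemma}\label{le.hardcore}
If $s_j:=\sum_{l\in N(j)}\abs{z_l}\le\frac14$ for all $j\in I$, then
\begin{align*}
Z(z)=\exp\Big(\sum_jz_j+\epsilon\Big)\qquad\text{with }\abs{\epsilon}\le8\sum_j\abs{z_j}s_j.
\end{align*}
If in addition all $z_j$ are real, then $Z(z)>0$.
\end{lemma}

\begin{proof}
Let $Z_A$ be the sum restricted to $S\subseteq A$. We show by induction on $\abs A$ that $Z_A=(1+z_jR)Z_{A\setminus\{j\}}$ with $\abs{R-1}\le4s_j\le 1$ for each $j\in A$. The identity holds with $R=Z_{A\setminus N(j)}/Z_{A\setminus\{j\}}$. By the induction hypothesis, $R$ is a product of factors $(1+\zeta_l)^{-1}$ over distinct $l\in N(j)$ with $\abs{\zeta_l}\le2\abs{z_l}$. Hence $\abs{R-1}\le(1-2s_j)^{-1}-1\le4s_j$. Both claims follow by adding the vertices one at a time, since $\abs{\Log(1+\zeta)-\zeta}\le\abs\zeta^2$ for $\abs\zeta\le\frac12$.
\end{proof}

Suppose that $\Phi$ is local and has no zeros. A \emph{trigonometric polynomial in $U$} is a finite linear combination of exponentials $e^{iX(\chi)}$ with $\chi\in\D(U)$. For such a variable $G$ we put
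\begin{align*}
\langle G\rangle_\phi:=E\big[Ge^{iX(\phi)}\big]/\Phi(\phi).
\end{align*}
For trigonometric polynomials in disjoint open sets, \eqref{eq.local} implies
\begin{align}\label{eq.product}
\langle G_1\cdots G_n\rangle_\phi=\langle G_1\rangle_\phi\cdots\langle G_n\rangle_\phi .
\end{align}
A \emph{fine array} is a sequence of finite families $(G_{n,j})_j$ of real, centred trigonometric polynomials in open sets $U_{n,j}$, with $\abs{G_{n,j}}\le1$. We require that the sets $U_{n,j}$ are disjoint for each $n$, that they lie in a fixed compact subset of $\O$, and that their maximal diameter tends to zero as $n\to\infty$. A quadratic form is called \emph{local} if its bilinear form vanishes on pairs with disjoint supports.

The next lemma shows that any correlation between a fine array and the macroscopic noise comes from a Gaussian factor.

\begin{lemma}\label{le.array}
Let $X$ be tame and atomless, let $(G_{n,j})$ be a fine array, and put $g_{n,j}(\phi):=\langle G_{n,j}\rangle_\phi$.
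\begin{enumerate}
\item[{\rm (a)}] For each $\phi\in\D(\O)$ we have
\begin{align*}
\sum_j\abs{g_{n,j}(\phi)}^2\le\abs{\Phi(\phi)}^{-2}-1,\qquad
\lim_{n\to\infty}\max_j\sup_{t\in[0,1]}\abs{g_{n,j}(t\phi)}=0.
\end{align*}
\item[{\rm (b)}] The limit $q(\phi)$ of $\sum_j\abs{g_{n,j}(\phi)}^2$ along a free ultrafilter on $\N$ is a local quadratic form, and $\Phi e^{q/2}$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$.

(a) The variables $G_j$ are orthogonal, so that the first claim is Bessel's inequality for $e^{iX(\phi)}-\Phi(\phi)$. Let $F\in L^2(\Omega,P)$ and $\epsilon>0$. Since $X$ is atomless, reverse martingale convergence shows that each point has a neighbourhood $V$ with $\norm{E[F\,|\,\F(V)]-E[F]}_2\le\epsilon$. For large $n$, each $U_{n,j}$ lies in one of these neighbourhoods. Thus $\max_j\abs{E[G_jF]}\to0$. The convergence is uniform for $F$ in compact subsets of $L^2(\Omega,P)$, which gives the second claim.

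(b) We first show that $\Delta_j:=g_j(\phi+\chi)-g_j(\phi)-g_j(\chi)$ satisfies
\begin{align}\label{eq.additive}
\sum_j\abs{\Delta_j}^2\to0\qquad\text{for all }\phi,\chi\in\D(\O).
\end{align}
For $t=(t_j)$ with $t_j\in[-1,1]$, the product $\prod_j(1+t_jG_j)$ is a probability density. Hence, by \eqref{eq.product},
\begin{align*}
\Phi_t:=\Phi\prod_j(1+t_jg_j)
\end{align*}
is a characteristic function. For large $n$ and all $t$, part (a) gives
\begin{align*}
\abs{\Phi_t(\phi)}\ge\abs{\Phi_t(\phi)\Phi_{-t}(\phi)}\ge\abs{\Phi(\phi)}^2\prod_j\big(1-\abs{g_j(\phi)}^2\big)\ge m(\phi),
\end{align*}
where $m:=\abs\Phi^2\exp(2-2\abs\Phi^{-2})$ is continuous and positive with $m(0)=1$. Assume for the moment that
\begin{align}\label{eq.chi-small}
\big(1-m(\chi)^2\big)^{1/2}\le\tfrac12m(\phi)m(\chi).
\end{align}
The Cauchy-Schwarz inequality gives $\abs{\Phi_t(\phi+\chi)-\Phi_t(\phi)\Phi_t(\chi)}^2\le1-\abs{\Phi_t(\chi)}^2$. Thus the quotient $R_t:=\Phi_t(\phi+\chi)/(\Phi_t(\phi)\Phi_t(\chi))$ satisfies $\abs{R_t-1}\le\frac12$ for all $t$. By continuity in $t$, the bounded quantity $\Log R_t-\Log R_0$ equals
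\begin{align*}
\sum_j\Big(\Log\big(1+t_jg_j(\phi+\chi)\big)-\Log\big(1+t_jg_j(\phi)\big)-\Log\big(1+t_jg_j(\chi)\big)\Big).
\end{align*}
Together with (a), this bounds $\sum_jt_j\Delta_j$ uniformly in $t$ and $n$. Therefore $\sum_j\abs{\Delta_j}$ is bounded, and \eqref{eq.additive} follows from $\max_j\abs{\Delta_j}\to0$. For arbitrary $\phi,\chi$ and large $N$, condition \eqref{eq.chi-small} holds for the pairs $(\phi+l\chi/N,\chi/N)$ and $(l\chi/N,\chi/N)$ with $0\le l<N$. Summing over $l$ proves \eqref{eq.additive} in general.

Since $g_j(-\phi)=\overline{g_j(\phi)}$ and $g_j(0)=0$, the choice $\chi=-\phi$ gives $\sum_j(\re g_j(\phi))^2\to0$. Consequently, along the ultrafilter,
\begin{align*}
q(\phi,\chi):=\lim\sum_j\im g_j(\phi)\,\im g_j(\chi)
\end{align*}
is additive in each argument and satisfies $q(\phi,\phi)=q(\phi)=-\lim\sum_jg_j(\phi)^2$. It is continuous by (a) and the Cauchy-Schwarz inequality, and hence bilinear. It is local, because $g_j(\phi)=0$ unless $U_{n,j}$ meets $\supp\phi$.

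Finally, let $A$ be a finite set of test functions. Choose $t$ as an extreme point of the set of all vectors with entries in $[-1,1]$ which satisfy $\sum_jt_jg_j(\phi)=0$ for all $\phi\in A$. Then $t_j^2=1$ for all but at most $2\abs A$ indices. For $\phi\in A$ we obtain from (a) that
\begin{align*}
\Phi_t(\phi)=\Phi(\phi)\exp\Big(-\tfrac12\sum_jg_j(\phi)^2+o(1)\Big),
\end{align*}
which converges to $\Phi(\phi)e^{q(\phi)/2}$ along the ultrafilter. Thus $\Phi e^{q/2}$ is positive definite.
\end{proof}

We call $X$ \emph{reduced} if $q=0$ is the only local quadratic form for which $\Phi e^{q/2}$ is positive definite. A test function $\psi$ is called \emph{small} if $\abs{\Phi(\psi_j^\pm)}\ge\frac34$ for all $j$ and all sufficiently small $r$. By \eqref{eq.tame}, for each $\psi$ the function $\psi/N$ is small for all large $N$.

For a finitely supported complex measure $\mu$ on $\D(\O)$ with total mass one, define
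\begin{align*}
\Psi_\mu(\phi):=\int\big(\Psi(\phi+\eta)-\Psi(\eta)\big)\,\mu({\rm d}\eta).
\end{align*}
If $\Psi$ had a L\'evy measure, this would multiply it by the Fourier transform of $\mu$. The essential point in the following lemma is that the conditions on $\psi$ and $b$ do not depend on $\mu$.

\begin{lemma}\label{le.amplify}
Let $X$ be tame, atomless and reduced. Let $\psi$ be small, let $b\in\mathbb C$ satisfy $\abs b\le b_0:=7^{-d}/32$, and put
\begin{align}\label{eq.rho}
\rho:=\delta_0+b(\delta_\psi-\delta_0)+\bar b(\delta_{-\psi}-\delta_0).
\end{align}
If $\exp\Psi_\mu$ is positive definite, then so is $\exp\Psi_{\mu\ast\rho}$.
\end{lemma}

\begin{proof}
Put $\Gamma(\chi,\phi):=\Psi(\chi+\phi)-\Psi(\chi)-\Psi(\phi)$, and define $\Gamma_\mu$ in the same way from $\Psi_\mu$. Let $(\chi_j)_{j\in I_r}$ be one of the four families $(\psi_j^+)$, $(\psi_j^-)$, $(-\psi_j^+)$, $(-\psi_j^-)$.

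Consider the real and imaginary parts of $\frac13(e^{iX(\chi_j)}/\Phi(\chi_j)-1)$. If $j$ is restricted to a coset of $4\Z^d$, they form fine arrays along any sequence $r\to0$. As $X$ is reduced, Lemma \ref{le.array}(b) yields $\sum_j\abs{e^{\Gamma(\chi_j,\phi)}-1}^2\to0$. By Lemma \ref{le.array}(a), the value $e^{\Gamma(\chi_j,t\phi)}$ is close to one for all $t\in[0,1]$, so that $\Gamma(\chi_j,\phi)$ is the principal logarithm. Hence
\begin{align*}
\lim_{r\to0}\sum_j\abs{\Gamma(\chi_j,\phi)}^2=0\qquad\text{for all }\phi\in\D(\O).
\end{align*}
The definitions give
\begin{align*}
\Psi_\mu(\chi)&=\Psi(\chi)+\int\Gamma(\chi,\eta)\,\mu({\rm d}\eta),\\
\Gamma_\mu(\chi,\phi)&=\int\big(\Gamma(\chi,\phi+\eta)-\Gamma(\chi,\eta)\big)\,\mu({\rm d}\eta).
\end{align*}
It follows that $\Phi_\mu:=\exp\Psi_\mu$ satisfies $\abs{\Phi_\mu(\chi_j)}\ge\frac12$ for small $r$, and that
\begin{align}\label{eq.l2}
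\lim_{r\to0}\sum_j\abs{\Gamma_\mu(\chi_j,\phi)}^2=0\qquad\text{for all }\phi\in\D(\O).
\end{align}

Let $Y$ be a field with the characteristic function $\Phi_\mu$, which is local. In the remainder of the proof, $\langle\cdot\rangle_\phi$ refers to $Y$. Define
\begin{align*}
G_j:=2\re\Big(b\,\frac{e^{iY(\psi_j^+)}}{\Phi_\mu(\psi_j^+)}-b\,\frac{e^{iY(\psi_j^-)}}{\Phi_\mu(\psi_j^-)}\Big),\qquad j\in I_r.
\end{align*}
This is a real trigonometric polynomial in $U_j$ with $\abs{G_j}\le8b_0$, and $g_j(\phi):=\langle G_j\rangle_\phi$ equals
\begin{align*}
b\big(e^{\Gamma_\mu(\psi_j^+,\phi)}-e^{\Gamma_\mu(\psi_j^-,\phi)}\big)+\bar b\big(e^{\Gamma_\mu(-\psi_j^+,\phi)}-e^{\Gamma_\mu(-\psi_j^-,\phi)}\big).
\end{align*}
We use \eqref{eq.l2} to linearise the exponentials and apply \eqref{eq.telescope} to the locally additive function $\Gamma_\mu(\cdot,\phi)$. As $r\to0$, this gives $\sum_j\abs{g_j(\phi)}^2\to0$ and
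\begin{align}\label{eq.sum-g}
\sum_jg_j(\phi)\to b\,\Gamma_\mu(\psi,\phi)+\bar b\,\Gamma_\mu(-\psi,\phi)=\Psi_{\mu\ast\rho}(\phi)-\Psi_\mu(\phi).
\end{align}

Join distinct $j,l\in I_r$ by an edge if $U_j\cap U_l\ne\emptyset$. Then $\abs{N(j)}\le7^d$, and Lemma \ref{le.hardcore} shows that the random variable $Z(G)$ is positive. Therefore the function
\begin{align*}
\phi\mapsto E\big[Z(G)e^{iY(\phi)}\big]=\Phi_\mu(\phi)\,Z(g(\phi))
\end{align*}
is positive definite, where the equality follows from \eqref{eq.product}. We apply Lemma \ref{le.hardcore} again, now with $z_j=g_j(\phi)$. The error term is at most $8\cdot7^d\sum_j\abs{g_j(\phi)}^2$. By \eqref{eq.sum-g}, the right side converges to $\exp\Psi_{\mu\ast\rho}(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
As in Khintchine's factorisation theorem, we begin by removing a maximal factor. Consider the local quadratic forms $q$ for which $\Phi e^{q/2}$ is positive definite. They are bounded by $-2\log\abs\Phi$, which is finite by Theorem \ref{th.local}, and thus they are continuous. The pointwise supremum of a chain of such forms is again such a form. By Zorn's lemma there exists a maximal one, say $q$. The white noise with characteristic function $\Phi e^{q/2}$ is reduced, and it is tame and atomless by Lemma \ref{le.atomless}(b). Since Gaussian fields are infinitely divisible, we may assume that $X$ itself is reduced.

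We claim that, for each $\phi\in\D(\O)$, the second difference
\begin{align*}
D_\phi(\eta):=2\Psi(\eta)-\Psi(\eta+\phi)-\Psi(\eta-\phi)
\end{align*}
is a positive definite function of $\eta$. Let $\psi^1,\dots,\psi^m$ be small and write $u\cdot\psi:=\sum_lu_l\psi^l$ for $u\in\R^m$. For $n\in\N$ and $y\in\R^m$ expand
\begin{align*}
\kappa_n(y):=\prod_{l=1}^m(1+b_0\cos y_l)^n=\sum_{k\in\Z^m}\hat\kappa_n(k)e^{ik\cdot y}.
\end{align*}
For fixed $y$, the measure $\mu:=\kappa_n(y)^{-1}\sum_k\hat\kappa_n(k)e^{ik\cdot y}\delta_{k\cdot\psi}$ is a convolution of $mn$ measures of the form \eqref{eq.rho}, with $b=b_0e^{iy_l}/(2+2b_0\cos y_l)$. Starting from $\Psi_{\delta_0}=\Psi$, Lemma \ref{le.amplify} shows that $\exp\Psi_\mu$ is positive definite. In particular, $\Psi_\mu(\phi)+\Psi_\mu(-\phi)\le0$, which means that
\begin{align*}
\sum_{k\in\Z^m}\hat\kappa_n(k)D_\phi(k\cdot\psi)e^{ik\cdot y}\ge0\qquad\text{for all }y\in\R^m.
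\end{align*}
Thus $k\mapsto\hat\kappa_n(k)D_\phi(k\cdot\psi)$ is positive definite on $\Z^m$. The normalised kernels $\kappa_n$ concentrate at the origin of the torus, so that $\hat\kappa_n(k)/\hat\kappa_n(0)\to1$. Hence $k\mapsto D_\phi(k\cdot\psi)$ is positive definite. For arbitrary $\psi^1,\dots,\psi^m$ we apply this to $\psi^l/N$ and let $N\to\infty$. By continuity, this proves the claim.

The last step is classical; compare Harzallah \cite{Harzallah}. Fix $\psi^1,\dots,\psi^m$ and put $\Lambda(u):=\Psi(u\cdot\psi)$. Let $\zeta\in\D(\R^m)$ be a probability density with a non-negative Fourier transform. The second differences of $\Lambda_\zeta:=\Lambda\ast\zeta$ are again positive definite, and hence so is $-v^\top(\nabla^2\Lambda_\zeta)v$ for each $v\in\R^m$. Bochner's theorem and polarisation give $-\nabla^2\Lambda_\zeta(u)=\int e^{iu\cdot y}M({\rm d}y)$ for a finite measure $M$ with values in the real, symmetric, non-negative matrices. With $F_u(y):=u\int_0^1e^{isu\cdot y}\,{\rm d}s$ we obtain
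\begin{align*}
\Lambda_\zeta(u-v)-\Lambda_\zeta(u)-\Lambda_\zeta(-v)+\Lambda_\zeta(0)=\int F_u(y)^\top M({\rm d}y)\,\overline{F_v(y)}.
\end{align*}
Letting $\zeta$ tend to $\delta_0$, we conclude that $\Lambda(u-v)-\Lambda(u)-\overline{\Lambda(v)}$ is a positive definite kernel. By Schur's product theorem, $e^{t\Lambda}$ is positive definite for all $t>0$. The statement on stationary noises follows from Example \ref{ex.tame}(a).
\end{proof}

Once infinite divisibility is known, the structure of the noise follows by standard arguments. According to the L\'evy-Khintchine formula in the dual of a barrelled nuclear space, see \cite{FM} and also \cite{Fernique}, the symbol of an infinitely divisible field is
\begin{align}\label{eq.LK}
\Psi(\phi)=i\gamma(\phi)-\tfrac12q(\phi)+\int_{\D^\ast(\O)}\big(e^{iw(\phi)}-1-iw(\phi)\mathbf 1_{\{\norm{w}_\ast\le1\}}\big)\,\nu({\rm d}w).
\end{align}
Here $\gamma\in\D^\ast(\O)$, the quadratic form $q$ is continuous, $\norm\cdot_\ast$ is dual to a continuous Hilbertian seminorm, and $\nu$ is a measure with $\nu(\{0\})=0$ and $\int(1\wedge\norm w_\ast^2)\,\nu({\rm d}w)<\infty$.

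Let $V_m$ be the Euclidean space of real families $y=(y_\alpha)_{\abs\alpha\le m}$, with unit ball $B_m$, and let $V:=\bigcup_mV_m$. For $x\in\O$ and $y\in V$ define the distribution $\delta_{x,y}(\phi):=\sum_\alpha y_\alpha\partial^\alpha\phi(x)$.

\begin{proposition}\label{pr.LK}
Let $X$ be an infinitely divisible white noise, for example a tame and atomless one. Then $q$ is local and $\nu$ is carried by the distributions $\delta_{x,y}$. In particular, $\Phi$ is local. If $X$ is stationary, then
\begin{align*}
\Psi(\phi)&=i\gamma_0\int_{\R^d}\phi(x)\,{\rm d}x-\tfrac12\int_{\R^d}p(\xi)\abs{\hat\phi(\xi)}^2\,{\rm d}\xi\\
&\qquad+\int_{\R^d}\int_V\big(e^{i\delta_{x,y}(\phi)}-1-i\delta_{x,y}(\phi)\mathbf 1_{B_m}(y)\big)\,\nu_0({\rm d}y)\,{\rm d}x
\end{align*}
for some $\gamma_0\in\R$ and $m\in\N$, an even polynomial $p\ge0$, and a measure $\nu_0$ on $V$ with $\nu_0(V\setminus B_m)+\int_{B_m}\abs y^2\,\nu_0({\rm d}y)<\infty$.
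\end{proposition}

\begin{proof}
Let $\phi,\psi$ have disjoint supports. Uniqueness of the characteristics of $(X(\phi),X(\psi))$ gives $q(\phi,\psi)=0$ and $w(\phi)w(\psi)=0$ for $\nu$-almost all $w$. This implies \eqref{eq.local}. Letting $\phi$ and $\psi$ run through countable dense sets of test functions in disjoint rational balls, we see that $\nu$-almost every $w$ is supported in one point, and thus equals some $\delta_{x,y}$.

If $X$ is stationary, then $q$ and $\nu$ are invariant under translations by uniqueness. On $\D([-1,2]^d)$, the seminorm in \eqref{eq.LK} is dominated by a $C^m$-norm. Hence $x\in[0,1)^d$ and $\norm{\delta_{x,y}}_\ast\le1$ imply $y\in V_m$ and $\abs y\le c\norm{\delta_{x,y}}_\ast$. Thus $\nu_0:=\nu([0,1)^d\times\cdot)$ has the stated integrability, and invariance gives $\nu={\rm d}x\otimes\nu_0$. After changing the truncation, the drift is a translation invariant distribution, and therefore constant. The convolution kernel of $q$ is supported at the origin, so that its Fourier transform is a polynomial.
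\end{proof}

\begin{remark}
Each function $e^{t\Psi}$ again defines a white noise. By the correspondence between infinitely divisible laws and L\'evy processes in \cite{FM}, a tame and atomless white noise is therefore, in law, the value at time one of a L\'evy process in $\D^\ast(\O)$ with independent values on disjoint open sets. For independently scattered cylindrical L\'evy processes in $L^p$-spaces, the symbol is determined in \cite[Section~4]{GR}. That result corresponds to the case in which no derivatives occur in Proposition \ref{pr.LK}.
\end{remark}

\section{White noises in Sobolev spaces}\label{se.sharp}

In the terminology of \cite{AR,GR}, a generalised random field on $\R^d$ is a \emph{cylindrical random variable in $H^{-k}(\R^d)$} if it extends to a continuous mapping $H^k(\R^d)\to L^0(\Omega,P)$. We write $\abs{\nabla^k\phi}^2:=\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}\phi)^2$.

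\begin{theorem}\label{th.sharp}
For integers $d\ge1$ and $k\ge0$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $k\le d/2$;
\item[{\rm (b)}] every white noise which is a cylindrical random variable in $H^{-k}(\R^d)$ is infinitely divisible;
\item[{\rm (c)}] every stationary white noise which is a cylindrical random variable in $H^{-k}(\R^d)$ is infinitely divisible.
\end{enumerate}
If $k>d/2$ and $A$ is sufficiently large, then \eqref{eq.example} defines a counterexample to {\rm (c)}.
\end{theorem}

Formally, \eqref{eq.example} describes a Gaussian field together with Poisson particles whose weights have a signed law. The first of the following lemmas shows that two such weights have a positive joint law once a Gaussian amount is transferred from one to the other. The second shows that the particles can always be paired so that the available Gaussian randomness suffices for all transfers.

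\begin{lemma}\label{le.pair}
Let $\tau(u):=(1-\frac54u^2)e^{-u^2/2}$. Then $e^{-(u-v)^2}\tau(u)\tau(v)$ is positive definite on $\R^2$, and $e^{-u^2}\tau(u)$ is positive definite on $\R$.
\end{lemma}

\begin{proof}
In the variables $s=(u+v)/\sqrt2$ and $t=\sqrt{5/2}\,(u-v)$, the first function equals
\begin{align*}
\Big(1-\tfrac54s^2-\tfrac14t^2+\tfrac1{64}(5s^2-t^2)^2\Big)e^{-(s^2+t^2)/2}.
\end{align*}
Let $h_2(x)=x^2-1$ and $h_4(x)=x^4-6x^2+3$ be the Hermite polynomials. The function above is the Fourier transform of the standard normal density on $\R^2$ multiplied by
\begin{align*}
&1+\tfrac54h_2(x)+\tfrac14h_2(y)+\tfrac1{64}\big(25h_4(x)-10h_2(x)h_2(y)+h_4(y)\big)\\
&\qquad=\tfrac1{64}\big((5x^2-y^2-6)^2+8y^2\big)\ge0.
\end{align*}
The second claim follows by setting $v=0$.
\end{proof}

A \emph{matching} of a finite set is a partition into singletons and pairs. For a block $\pi$ we put $\pi(\phi)^2:=\phi(x)^2$ if $\pi=\{x\}$, and $\pi(\phi)^2:=(\phi(x)-\phi(y))^2$ if $\pi=\{x,y\}$. Let $C:=[0,1)^d$ and $\norm\phi_C^2:=\int_C(\phi^2+\abs{\nabla^k\phi}^2)\,{\rm d}x$. The next proof uses dyadic polynomial approximation in the spirit of Birman and Solomyak \cite{BS}.

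\begin{lemma}\label{le.matching}
Let $k>d/2$. There exists $A>0$ such that every finite set $F\subseteq C$ has a matching $\Pi$ with
\begin{align*}
\sum_{\pi\in\Pi}\pi(\phi)^2\le\tfrac1{10}\sum_{x\in F}\phi(x)^2+A\norm\phi_C^2\qquad\text{for all }\phi\in\D(\R^d).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree less than $k$, and let $D$ be its dimension. We first show that, for $\delta\in(0,1)$ and a finite set $E$, all but at most $c\delta^{-D-1}$ points of $E$ can be matched so that
\begin{align}\label{eq.match-poly}
\sum_\pi\pi(p)^2\le(D+1)\delta^2\sum_{x\in E}p(x)^2\qquad\text{for all }p\in\mathcal P.
\end{align}
Let $v_x$ be the orthogonal projection of the $x$-th unit vector of $\ell^2(E)$ onto $\{p|_E:p\in\mathcal P\}$. Then $p(x)=\scapro p{v_x}$, $0<\abs{v_x}\le1$ and $\sum_x\abs{v_x}^2\le D$. Divide each shell $\{2^{-l-1}<\abs v\le2^{-l}\}$, $l\ge0$, of this subspace into at most $N:=(c/\delta)^D$ cells of diameter at most $\delta2^{-l-1}$. Within each cell, form as many pairs as possible. These pairs satisfy $\sum\abs{v_x-v_y}^2\le D\delta^2$, and at most $N$ points remain in each shell.

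Let $L$ be minimal with $2N4^{-L}\le\delta^2$, so that $L\le c/\delta$. The remaining points in the shells with $l\ge L$ become singletons; they satisfy $\sum\abs{v_x}^2\le\delta^2$. At most $LN$ points are left, and \eqref{eq.match-poly} follows from the Cauchy-Schwarz inequality.

Now choose $\delta_n:=\delta_0/(n+1)$ such that $4(D+1)\sum_{n\ge0}\delta_n^2\le\frac1{10}$. Let $n_0$ be such that each dyadic cube of side $2^{-n_0}$ contains at most one point of $F$. Successively for $n=n_0-1,\dots,0$ and for each dyadic cube $Q\subseteq C$ of side $2^{-n}$, apply the first step with $\delta=\delta_n$ to the set $E_Q$ of those points in $F\cap Q$ which are still unmatched. By construction, $\abs{E_Q}\le c(n+2)^{D+1}$.

The Sobolev and Poincar\'e inequalities, scaled to $Q$, provide $p\in\mathcal P$ with
\begin{align*}
\sup_Q\abs{\phi-p}^2\le c\,2^{-n(2k-d)}\int_Q\abs{\nabla^k\phi}^2\,{\rm d}x.
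\end{align*}
By \eqref{eq.match-poly}, the blocks formed at $Q$ therefore satisfy
\begin{align*}
\sum_\pi\pi(\phi)^2&\le2\sum_\pi\pi(p)^2+4\sum_{x\in E_Q}(\phi-p)(x)^2\\
&\le4(D+1)\delta_n^2\sum_{x\in F\cap Q}\phi(x)^2+c(n+2)^{D+1}2^{-n(2k-d)}\int_Q\abs{\nabla^k\phi}^2\,{\rm d}x.
\end{align*}
We sum over $Q$ and $n$. The series in the last term converges, because $2k>d$. The boundedly many points left after the step $n=0$ become singletons, and they contribute at most $c\sup_C\phi^2\le c\norm\phi_C^2$. No constant depends on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sharp}]
The implication (a) $\Rightarrow$ (b) follows from Theorem \ref{th.main} and Example \ref{ex.tame}(b), and (b) $\Rightarrow$ (c) is trivial. Let $k>d/2$, let $A$ be as in Lemma \ref{le.matching}, and put
\begin{align*}
\sigma(u):=\tau(u)e^{-u^2/10}=\big(1-\tfrac54u^2\big)e^{-3u^2/5}.
\end{align*}
The function $\Phi$ in \eqref{eq.example} is a product over the integer translates of $C$. The factor belonging to $C$ equals
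\begin{align*}
e^{-1}\sum_{n=0}^\infty\frac1{n!}\int_{C^n}e^{-A\norm\phi_C^2}\prod_{l=1}^n\sigma(\phi(x_l))\,{\rm d}x_1\cdots{\rm d}x_n.
\end{align*}
For distinct points $x_1,\dots,x_n$, let $\Pi$ be the matching from Lemma \ref{le.matching}. Then the integrand equals
\begin{align*}
e^{-q(\phi)}\prod_{\pi\in\Pi}\Big(e^{-\pi(\phi)^2}\prod_{x\in\pi}\tau(\phi(x))\Big),
\end{align*}
where $q(\phi):=A\norm\phi_C^2+\frac1{10}\sum_l\phi(x_l)^2-\sum_\pi\pi(\phi)^2$ is a non-negative quadratic form. By Lemma \ref{le.pair}, this is a product of positive definite functions. Hence $\Phi$ is positive definite. By its form, it defines a stationary white noise $X$. Since $\abs{\log\Phi(\phi)}\le c\norm\phi^2_{H^k}$, this noise is a cylindrical random variable in $H^{-k}(\R^d)$.

The function $\sigma$ is the Fourier transform of a real Schwartz function $s$. Since $e^{-3u^2/5}$ is proportional to a normal density with variance $\frac56$, the value $s(0)$ is a positive multiple of $1-\frac54\cdot\frac56<0$. Choose a compact interval $I\subseteq(0,\infty)$ on which $s<0$. We have
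\begin{align*}
\log\Phi(u\phi)=-c_\phi u^2+\int_\R(e^{iuy}-1)\,\nu_\phi({\rm d}y),
\end{align*}
where $c_\phi\ge0$, and the finite signed measure $\nu_\phi$ is the image of $\mathbf 1_{\{\phi(x)\ne0\}}s(y)\,{\rm d}x\,{\rm d}y$ under $(x,y)\mapsto\phi(x)y$. If $\phi=1$ on $C$ and $\supp\phi\setminus C$ has small measure, then $\nu_\phi(I)<0$. Suppose that $X(\phi)$ is infinitely divisible with L\'evy measure $\nu$. Uniqueness in the L\'evy-Khintchine formula gives $\nu+\nu_\phi^-=\nu_\phi^+$ on $\R\setminus\{0\}$. Hence $\nu(I)<0$, which is a contradiction.
\end{proof}

\begin{remark}
The last argument does not depend on $k$. Thus \eqref{eq.example} is positive definite for some $A>0$ if and only if $k>d/2$. In that case the noise has all exponential moments, as $u\mapsto\Phi(u\phi)$ is entire. Moreover, the set of $t>0$ for which $\Phi^t$ is positive definite is a closed, proper subsemigroup of $(0,\infty)$, and hence it has a minimum $t_0$. The stationary white noise with characteristic function $\Phi^{t_0}$ is not the sum of $n$ independent, identically distributed fields for any $n\ge2$.
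\end{remark}

\begin{remark}
Laws on $\R$ with a signed L\'evy measure go back to the factorisation theory of L\'evy and Linnik, and are now called quasi-infinitely divisible; see Lindner, Pan and Sato \cite{LPS}. Theorem \ref{th.sharp} determines the order of derivatives at which this phenomenon becomes compatible with stationarity and independence at every point. Tameness is not necessary for infinite divisibility, as the derivative of Gaussian white noise on $\R$ shows. We do not determine all functions $f$ for which \eqref{eq.GV} is positive definite.
\end{remark}

\section{Non-local white noises}\label{se.nonlocal}

Brouder et al.\ \cite{BDLR} give an example of a functional which is additive on disjoint supports but not locally additive. By Theorem \ref{th.local}, this cannot happen for the symbol of a tame white noise. Without tameness, positive definiteness does not exclude it.

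\begin{theorem}\label{th.nonlocal}
For every $d\ge1$ there exists a stationary white noise $X$ on $\R^d$ whose characteristic function is not local. In particular, $X$ is neither infinitely divisible nor of the form \eqref{eq.GV}. Furthermore, there is a stationary, infinitely divisible white noise which has the same law as $X$ on every open set of diameter less than one.
\end{theorem}

In this section we put $C:=(0,1)^d$, $l:=2d+5$, $m:=dl$ and $\beta:=(2d+1)/(2d+2)$, and we fix an integer $k>m+1+d/2$. For a Lipschitz function $u\colon C\to V_m$ and $\phi\in C^\infty(\R^d)$, define
\begin{align*}
h_u(\phi):=\int_C\delta_{x,u(x)}(\phi)\,{\rm d}x,\qquad R(u):=1+\sup\abs u+{\rm Lip}(u).
\end{align*}
The proof relies on two lemmas.

\begin{lemma}\label{le.support}
There exists a random Lipschitz function $u\colon C\to V_m$ with $E[\exp(cR(u)^\beta)]<\infty$ for all $c>0$, such that $H(\phi):=E[e^{ih_u(\phi)}]$ is non-negative and vanishes whenever $\sup_C\abs\phi\ge1$.
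\end{lemma}

\begin{proof}
Let $\beta<\beta'<1$. Choose an even, non-negative Gevrey function $\zeta\ne0$ with support in $[-\frac12,\frac12]$ and $\abs{\hat\zeta(y)}\le c\exp(-\abs y^{\beta'})$. Let $\xi$ have a density proportional to $\hat\zeta^2$. Its characteristic function is proportional to $\zeta\ast\zeta$, and thus it is non-negative and vanishes outside $[-1,1]$.

Let $(e_j)_{j\in\N_0^d}$ be the cosine basis of $L^2(C)$, and let $\xi_{\alpha,j}$ be independent copies of $\xi$. For a constant $L>0$ define
\begin{align*}
u_\alpha:=L\sum_j(1+\abs j)^{-d-2}\xi_{\alpha,j}e_j,\qquad\abs\alpha\le m.
\end{align*}
Then $R(u)^\beta\le1+c\sum_{\alpha,j}(1+\abs j)^{-(d+1)\beta}\abs{\xi_{\alpha,j}}^\beta$. The weights are summable, and so Jensen's inequality gives the moment bound. By independence, $H\ge0$, and $H(\phi)\ne0$ implies
\begin{align}\label{eq.coeff}
\abs{\scapro{\partial^\alpha\phi}{e_j}}\le L^{-1}(1+\abs j)^{d+2}\qquad\text{for all }j\text{ and }\abs\alpha\le m.
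\end{align}

Let $\eta$ be a smooth function on $\R$ which equals one on $[0,\frac12]$ and zero on $[\frac34,\infty)$. In one dimension, Taylor's formula gives for $x\in[0,\frac12]$ that
\begin{align*}
\phi(x)=\frac{(-1)^l}{(l-1)!}\int_0^1(y-x)_+^{l-1}(\eta\phi)^{(l)}(y)\,{\rm d}y,
\end{align*}
and a reflected formula holds for $x\in[\frac12,1]$. Applying this in each coordinate, we obtain $\phi(x)=\sum_{\abs\alpha\le m}\scapro{\partial^\alpha\phi}{k_{\alpha,x}}$ for $x\in C$. The kernels $k_{\alpha,x}$ vanish outside $C$ and are bounded in $C^{l-2}(\R^d)$, uniformly in $x$. Integration by parts yields $\abs{\scapro{k_{\alpha,x}}{e_j}}\le c(1+\abs j)^{2-l}$. By Parseval's identity, \eqref{eq.coeff} implies $\sup_C\abs\phi\le cL^{-1}\sum_j(1+\abs j)^{-d-1}$, which is less than one for large $L$.
\end{proof}

Let $D:=\dim V_m$, and let $\nu_0$ be the probability measure on $V_m$ with density proportional to $(1+\abs y^2)^{-(D+1)/2}$. Let $\{(x_i,y_i)\}$ be a Poisson process on $\R^d\times V_m$ with intensity ${\rm d}x\otimes\nu_0$, and let $W_\alpha$, $\abs\alpha\le k$, be standard Gaussian white noises, all independent. For a Borel set $B\subseteq\R^d$ define
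\begin{align*}
X_B(\phi):=\sum_{\abs\alpha\le k}\int_B\partial^\alpha\phi(x)\,W_\alpha({\rm d}x)+\sum_{x_i\in B}\delta_{x_i,y_i}(\phi).
\end{align*}
The characteristic function $\Phi_B$ of $X_B$ is strictly positive, and the fields belonging to disjoint sets are independent. The field $X_{\R^d}$ is a stationary, infinitely divisible white noise.

\begin{lemma}\label{le.G}
There exists a real, measurable function $G$ of $X_C$ with $\abs G\le1$ such that
\begin{align*}
\Xi(\phi):=E\big[Ge^{iX_C(\phi)}\big]/\Phi_C(\phi)
\end{align*}
is non-negative, vanishes if $\phi$ has a zero in $C$, and is positive if $\phi=1$ on $C$.
\end{lemma}

\begin{proof}
Equip $\mathcal H:=H^k(C)$ with the norm given by $\norm\phi^2=\sum_{\abs\alpha\le k}\int_C(\partial^\alpha\phi)^2\,{\rm d}x$, and identify $\mathcal H$ with its dual. Sobolev's embedding gives
\begin{align}\label{eq.lip}
\norm{\delta_{x,y}}\le c\abs y,\qquad\norm{\delta_{x,y}-\delta_{x',y}}\le c\abs y\abs{x-x'}.
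\end{align}
Let $\pi$ be the law of $\sum_{x_i\in C}\delta_{x_i,y_i}$ on $\mathcal H$. Let $W$ be a jointly measurable isonormal Gaussian process on $\mathcal H$, and put $\mathcal E(h):=\exp(W(h)-\frac12\norm h^2)$. Then
\begin{align}\label{eq.CM}
E\big[\mathcal E(h)e^{iW(\phi)}\big]=\exp\big(ih(\phi)-\tfrac12\norm\phi^2\big).
\end{align}
Hence, under the probability density $\rho_0:=\int\mathcal E(h)\,\pi({\rm d}h)$, the process $W$ has the law of $X_C$. We claim that each Lipschitz function $u$ satisfies
\begin{align}\label{eq.dominate}
\mathcal E(h_u)\le\exp\big(cR(u)^\beta\big)\rho_0\qquad P\text{-a.s.}
\end{align}

Put $R:=R(u)$, $n:=\lceil R^{1/(d+1)}\rceil$ and $N:=n^d$, and divide $C$ into $N$ cubes of side $1/n$. Independently for each of them, choose a point $x_i'$ uniformly in the cube, and then $y_i'$ uniformly in the ball of radius $1/N$ around $u(x_i')/N$. The law $\pi'$ of $\sum_i\delta_{x_i',y_i'}$ has mean $h_u$. By \eqref{eq.lip}, its variance satisfies
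\begin{align*}
v:=\int\norm{h-h_u}^2\,\pi'({\rm d}h)\le cN\big(R^2N^{-2}n^{-2}+N^{-2}\big)\le cR^{d/(d+1)}.
\end{align*}
The configuration $\{(x_i',y_i')\}$ has a density with respect to the law of the Poisson process on $C\times V_m$. Since $\abs{y_i'}\le R$, this density is at most $e\,(c(NR)^{D+1})^N$. As $\beta>d/(d+1)$, we obtain $\pi'\le\exp(cR^\beta)\pi$. On the other hand, Jensen's inequality gives $\int\mathcal E(h)\,\pi'({\rm d}h)\ge e^{-v/2}\mathcal E(h_u)$. This proves \eqref{eq.dominate}.

Let $\lambda$ be the law of the random function in Lemma \ref{le.support}, and define
\begin{align*}
\rho_1:=\int\cos\big(h_u(1)\big)\,\mathcal E(h_u)\,\lambda({\rm d}u).
\end{align*}
By \eqref{eq.dominate}, there is a constant $c_1>0$ with $\abs{\rho_1}\le c_1\rho_0$. The quotient $\rho_1/(c_1\rho_0)$ is a measurable function of $W$, and we let $G$ be the same function of $X_C$. It follows from \eqref{eq.CM} that
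\begin{align*}
E\big[Ge^{iX_C(\phi)}\big]=\frac1{2c_1}\,e^{-\norm\phi^2/2}\big(H(\phi+1)+H(\phi-1)\big).
\end{align*}
The properties of $\Xi$ now follow from Lemma \ref{le.support} and $H(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nonlocal}]
Put $\Xi_x(\phi):=\Xi(\phi(x+\cdot))$ and $\epsilon:=2^{-d-2}$. Let $T_n$ be the set of all $(x_1,\dots,x_n)$ for which the cubes $x_i+C$ are disjoint, and define
\begin{align*}
\Theta(\phi):=1+\sum_{n=1}^\infty\frac{\epsilon^n}{n!}\int_{T_n}\prod_{i=1}^n\Xi_{x_i}(\phi)\,{\rm d}x_1\cdots{\rm d}x_n,\qquad\Phi:=\Phi_{\R^d}\Theta.
\end{align*}
Only cubes contained in $\{\phi\ne0\}$ contribute, so that the sum is finite. The function $\Theta$ is continuous and translation invariant, and it satisfies $\Theta\ge1=\Theta(0)$.

To show that $\Phi$ is positive definite, consider the graph on $N^{-1}\Z^d\cap[-N,N]^d$ in which two points are joined if their cubes intersect. Let $G_x$ be the translate of $G$ to the cube $x+C$, and put $z_x:=\epsilon N^{-d}G_x$. Each cube meets at most $(2N)^d$ cubes, and thus $Z(z)>0$ by Lemma \ref{le.hardcore}. By independence, the positive definite function
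\begin{align*}
\phi\mapsto E\big[Z(z)\,e^{iX_{\R^d}(\phi)}\big]
\end{align*}
equals $\Phi_{\R^d}(\phi)$ times the value of $Z$ at $(\epsilon N^{-d}\Xi_x(\phi))_x$. The latter is a Riemann sum for $\Theta(\phi)$. Letting $N\to\infty$ shows that $\Phi$ is the characteristic function of a stationary field $X$.

Let $\phi$ and $\psi$ have disjoint supports. A cube on which $\phi+\psi$ has no zero lies either in $\{\phi\ne0\}$ or in $\{\psi\ne0\}$, because it is connected. Hence $\Xi_x(\phi+\psi)=\Xi_x(\phi)+\Xi_x(\psi)$. Moreover, the cubes which contribute for $\phi$ are automatically disjoint from those which contribute for $\psi$. It follows that $\Theta(\phi+\psi)=\Theta(\phi)\Theta(\psi)$, so that $X$ is a white noise.

If $\supp\phi$ has diameter less than one, then $\Theta(\phi)=1$. Thus $X$ and $X_{\R^d}$ have the same law on every open set of diameter less than one. If $\Phi$ were local, then $\log\Theta$ would be locally additive, and \eqref{eq.telescope} with small $r$ would give $\Theta\equiv1$. However, $\Theta(\phi)>1$ if $\phi=1$ near the closure of $C$. Therefore $\Phi$ is not local, and $X$ is not infinitely divisible by Proposition \ref{pr.LK}.
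\end{proof}

\end{document}
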